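\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\title{A Coleman--Mandula theorem for lattice spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the higher conservation laws of Bethe-solvable spin chains have
no analogue in two or more dimensions. The result holds for every
translation-invariant Hamiltonian of finite range on $\Z^d$ which conserves the
magnetization. The spin and the form of the interaction are arbitrary. Unless
the magnon moves only along a line, every local charge acts on one-magnon states
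as a linear combination of the energy and the magnon number. An additional
charge would turn the magnons into free bosons, and an index count shows that a
finite number of spin states does not allow this. As an application, commuting
layer-to-layer transfer matrices of three-dimensional ice models with positive
weights and variable horizontal field have proportional one-particle eigenvalues.
\end{abstract}

\section{Introduction}

A \emph{local charge} of a lattice model is a sum of translates of an operator
on finitely many spins which commutes with the Hamiltonian. The Heisenberg chain
and its integrable relatives have infinitely many such charges, generated by
commuting transfer matrices \cite{Baxter}. They are already visible on the states
with one reversed spin, a magnon, where their eigenvalues are linearly
independent functions of the momentum.

In relativistic field theory Coleman and Mandula \cite{CM} showed that higher
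charges exclude scattering in more than one space dimension. Zakharov and
Schulman \cite{ZS} found a similar obstruction for classical waves. Lattice spin
systems have long been expected to behave in the same way, but proofs are recent.
The method of \cite{Shiraishi} was extended to the XY and XYZ models on the
hypercubic lattice by Shiraishi and Tasaki \cite{ST}, and to the quantum Ising,
compass and Hubbard models in \cite{Chiba,FT,Futami}. Hokkyo \cite{Hokkyo} gave a
criterion for a class of two-site interactions. The three-dimensional (3D) Ising
transfer matrix is treated in \cite{BL}, and generic members of analytic families
of Hamiltonians in \cite{DHM}.

These results, however, concern either a prescribed form of the interaction or
generic couplings, whereas integrable models are always finely tuned. They leave
open whether specially chosen multi-spin terms can produce a Bethe-type model in
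two or more dimensions. Fine tuning does succeed in Kitaev's honeycomb model
\cite{Kitaev}, whose excitations are free fermions. The Coleman--Mandula
argument does not decide the question either, since it permits models without
scattering.

Here we answer the question in the negative for all finite-range models on $\Z^d$
with conserved magnetization. If the magnon can move in two independent
directions, its energy and its number are the only local charges it can carry.
Nothing is assumed about the interaction between magnons, and the Hamiltonian
need not be Hermitian. We show that one more charge would allow us to remove the
interaction by a local transformation, in one sector after another. For spin $S$
this becomes impossible at $2S+1$ magnons, because the spin system has one state
per site fewer than the Bose gas.

Sect.~2 introduces local operators and the free particles with which they are
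compared. The main theorem is proved in Sect.~3. In Sect.~4 we list all
number-conserving charges for a class of models and treat lattices with a basis.
Sect.~5 deals with 3D ice models and the tetrahedron equation.

\section{Local operators and free particles}

\subsection{Spin states and the cluster property}

Let each site $x\in\Z^d$ carry $n_x=0,1,\dots,m$ particles, where $m=2S\ge1$, and
put $N=\sum_xn_x$. We write a configuration with finitely many particles as a
monomial $\alpha=\prod_x\phi_x^{n_x}$. Let $\B_n$ be the span of all monomials of
degree $n$, and $\V_n\subset\B_n$ the span of those with all $n_x\le m$. These are
the $n$-particle sectors of the Bose gas and of the spin system.

All operators below conserve $N$ and commute with translations. An operator has
\emph{finite range} if, in each sector, it connects two configurations only when
every particle of either one lies within a fixed distance of a particle of the
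other. We call $A$ \emph{additive} and $U$ \emph{multiplicative} if
\begin{equation}\label{cluster}
A(\alpha\beta)=A(\alpha)\,\beta+\alpha\,A(\beta),\qquad
U(\alpha\beta)=U(\alpha)\,U(\beta)
\end{equation}
whenever the non-empty configurations $\alpha$ and $\beta$ are sufficiently far
apart. The distances in these definitions may depend on the sector.

A \emph{local operator} is an additive operator of finite range. The basic
example is $H=\sum_xh_x$, where the $h_x$ are translates of any number-conserving
operator on finitely many spins, shifted by a constant so as to annihilate the
empty state. If two such sums commute on all large periodic lattices, they
commute on every $\V_n$.

A finite-range operator on one sector is \emph{connected} if it annihilates all
configurations of sufficiently large diameter. It is enough to check this on
products $\alpha\beta$ of distant parts. The product of a connected operator and
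a finite-range one, in either order, is connected.

The \emph{dispersion} of a local operator $H$ is the Laurent polynomial in
$z=(z^{(1)},\dots,z^{(d)})$ defined by
\[
H\phi_x=\sum_a\epsilon_a\,\phi_{x+a},\qquad \epsilon(z)=\sum_a\epsilon_a z^a .
\]
We consider a second local operator $Q$, with dispersion $q(z)$. Our only
condition on $H$ is the following.
\begin{itemize}
\item[(D)] The vectors $a\neq0$ with $\epsilon_a\ne0$ are not all parallel.
\end{itemize}

\subsection{Free particles at fixed total momentum}

Let $H^0$ and $Q^0$ be the derivations of the polynomial ring $\C[\phi_x]$ which
agree with $H$ and $Q$ in degree one. Send $\phi_{x_1}\cdots\phi_{x_n}$ to the
symmetrization of $z_1^{x_1}\cdots z_n^{x_n}$. Then $\B_n$ becomes the ring of
symmetric Laurent polynomials, and $H^0$, $Q^0$ and the translation by $a$ become
the multiplications by
\[
E=\sum_{i=1}^n\epsilon(z_i),\qquad F=\sum_{i=1}^nq(z_i),\qquad
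K^a=z_1^a\cdots z_n^a .
\]
Both $\B_n$ and $\V_n$ are free modules over $\Lambda=\C[K^{\pm1}]$. A basis
consists of the \emph{shapes}, that is, one configuration from each translation
class. In this basis a finite-range operator is a matrix over $\Lambda$ with
finitely many non-zero entries in each row and column. A connected operator is
the same as a \emph{finite} matrix over $\Lambda$, one with finitely many
non-zero entries in total.

Let $\F$ be the fraction field of $\Lambda$. Let $\kappa$ denote either $\F$ or the
fraction field of $\Lambda/p$, where $p\in\Lambda$ is irreducible, and put
$M_\kappa=\kappa\otimes_\Lambda\B_n$. Since symmetrization projects onto $\B_n$, the
space $M_\kappa$ is a subring of the integral domain
$\kappa[z_1^{\pm1},\dots,z_{n-1}^{\pm1}]$.

Let $M_\kappa^\vee$ be the space of finitely supported row vectors, on which
matrices act from the right. Define $(f,g)$ as the part of $fg$ which consists of
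powers of $K$. This bilinear form pairs each shape with its image under
$x\mapsto-x$ and with no other shape, and $E$, $F$ are symmetric with respect to
it. It therefore identifies $M_\kappa^\vee$ with $M_\kappa$, together with the
action of $E$ and $F$.

\begin{lemma}\label{L1}
Assume {\rm(D)} and $n\ge2$. No non-zero polynomial in $E$ over $\kappa$
annihilates a non-zero vector of $M_\kappa$ or $M^\vee_\kappa$. In particular,
these spaces have no non-zero $E$-invariant subspaces of finite dimension.
\end{lemma}

\begin{proof}
It suffices to show that $E$ is a non-constant element of
$\kappa[z_1^{\pm1},\dots,z_{n-1}^{\pm1}]$. For $n\ge3$ the monomials $z_i^a$ with
$a\ne0$ remain non-constant and non-proportional after $z_n$ is eliminated, so
nothing cancels. For $n=2$ the coefficient of $z_1^a$ is
$\epsilon_a+\epsilon_{-a}K^{-a}$. Take non-parallel $a,b$ with
$\epsilon_a\epsilon_b\ne0$. If both coefficients vanished in $\kappa$, then $K^a$
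and $K^b$ would be complex numbers in $\kappa$. This is impossible, because
$\kappa$ has transcendence degree at least $d-1$.
\end{proof}

The next lemma is an algebraic form of the uniqueness of collisional invariants
\cite{ZS,Spohn}.

\begin{lemma}\label{L2}
Assume {\rm(D)} and $n\ge2$. If $q$ is not of the form $c_0+c_1\epsilon$, then
$M_\F$ is a torsion-free module over $\F[u,v]$, where $u,v$ act as $E,F$.
\end{lemma}

\begin{proof}
Otherwise $E$ and $F$ are algebraically dependent over $\F$. Write $z_i=e^{k_i}$.
The derivations $\nabla_{k_1}-\nabla_{k_2}$ annihilate $\F$. Applying them to a
relation of minimal degree gives
\begin{equation}\label{jac}
\big(\nabla\epsilon(k_1)-\nabla\epsilon(k_2)\big)\wedge
\big(\nabla q(k_1)-\nabla q(k_2)\big)=0 .
\end{equation}
Let $\mathcal W$ be the span of the pairs $(\epsilon''(k)\theta,\,q''(k)\theta)$ over
all $k$ and $\theta\in\C^d$, where the primes denote Hessian matrices.
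Differentiating \eqref{jac} once in $k_1$ and once in $k_2$, we get
\[
y_1\wedge\tilde y_2+y_2\wedge\tilde y_1=0\qquad\text{for all }\
(y_1,\tilde y_1),\,(y_2,\tilde y_2)\in\mathcal W .
\]
By (D) the first components fill a space of dimension at least two. Hence
$(0,\tilde y)\in\mathcal W$ forces $\tilde y=0$, so that $\tilde y$ is a linear
function of $y$. Taking the two pairs equal shows that $\tilde y$ is parallel to
$y$. Therefore $\tilde y=c_1y$ with one constant $c_1$. The function
$q-c_1\epsilon$ is then affine in $k$ and algebraic in $e^k$, so it is constant.
\end{proof}

\section{Absence of higher charges}

\subsection{Commuting finite perturbations}

For commuting tuples of self-adjoint operators, trace class perturbations
produce no scattering \cite{Voigt,Voiculescu}. We need an algebraic statement of
this kind which also counts the states. Recall that a linear map is Fredholm if
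its kernel and cokernel are finite-dimensional. Its index,
$\dim\ker-\dim\operatorname{coker}$, is additive under composition and is not
changed by adding a map of finite rank.

\begin{lemma}\label{L3}
Let $M=M_\F$ have the properties stated in Lemmas~\ref{L1} and \ref{L2}, and let
$H,Q$ commute on $M'=\F\otimes_\Lambda\V_n$. Let $J:M\to M'$ be a Fredholm map of
finite range such that $HJ-JE$ and $QJ-JF$ are finite matrices. Then
$\ind J\le0$. If $\ind J=0$, there is a finite matrix $X$ over $\F$ such that
$U=J-X$ is bijective and
\[
HU=UE,\qquad QU=UF .
\]
\end{lemma}

\begin{proof}
Regard $M'$ as a module over $\F[u,v]$, with $u,v$ acting as $H,Q$. Let $\bar M$ be
its quotient by the torsion submodule, and write $M^\vee=M^\vee_\F$. The finite
matrices form the space $M'\otimes_\F M^\vee$. Introduce two commuting operations
\[
\xi X=HX-XE,\qquad \eta X=QX-XF .
\]
We claim that $\xi$ is injective on $\bar M\otimes_\F M^\vee$ and that $\eta$ is
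injective on its cokernel, which is $\bar M\otimes_{\F[u]}M^\vee$.

By Lemma~\ref{L1} the module $M^\vee$ is torsion-free, hence flat, over the
principal ideal domain $\F[u]$. Both tensor products therefore preserve the
embedding of $\bar M$ into a vector space over $\F(u,v)$. So it is enough to prove
the claim with $\F(u,v)$ in place of $\bar M$. The two spaces are then
localizations of $M^\vee[u,v]$ and $M^\vee[v]$. On these, $\xi=u-E$ and $\eta=v-F$ are
monic polynomials in $u$ and $v$, respectively, and so are injective. This proves
the claim.

Put $A=\xi J$ and $B=\eta J$, and denote their images in $\bar M\otimes_\F M^\vee$ by
bars. Since $\eta A=\xi B$, the claim gives first $\bar A=\xi\bar X$ for some
$\bar X$, and then $\bar B=\eta\bar X$. Lift $\bar X$ to a finite matrix $X$ and put
$U=J-X$. The matrices $\xi U$ and $\eta U$ are finite and their columns are torsion
elements. All these columns lie in the kernel $\mathcal N$ of $P(H,Q)$ for a single
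polynomial $P\neq0$.

The submodule $\mathcal N$ has finite dimension. Indeed, $P(H,Q)J-JP(E,F)$ is a
finite matrix, so $JP(E,F)$ maps $J^{-1}(\mathcal N)$ into a finite-dimensional
space, while $P(E,F)$ is injective and $J$ is Fredholm.

Thus $U$ induces a homomorphism of modules $M\to M'/\mathcal N$, which is Fredholm
of index $\ind J+\dim\mathcal N$. Its kernel is a finite-dimensional submodule of the
torsion-free module $M$, and is therefore zero. Hence
$\ind J+\dim\mathcal N\le0$. If $\ind J=0$, then $\mathcal N=0$ and the cokernel
vanishes too.
\end{proof}

\subsection{The index}

An \emph{equivalence of order $n$} is a family of bijections $U:\B_j\to\V_j$,
$j\le n$, such that $U$ and $U^{-1}$ are multiplicative, have finite range, and
satisfy
\[
HU=UH^0,\qquad QU=UQ^0 .
\]
The identity is an equivalence of order one.

Suppose an equivalence of order $n-1$ is given. Choose $\ell$ larger than twice
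the ranges of $U^{\pm1}$ and larger than the distances needed for them in
\eqref{cluster}. Split an $n$-particle configuration into \emph{clusters} by
joining particles at distance at most $\ell$. Define $J:\B_n\to\V_n$ by applying
$U$ to each cluster when there are at least two, and by zero otherwise. Define
$J':\V_n\to\B_n$ in the same way from $U^{-1}$. These maps have finite range, and
for parts more than $\ell$ apart
\[
J(\alpha\beta)=U(\alpha)U(\beta),\qquad J'(\alpha\beta)=U^{-1}(\alpha)U^{-1}(\beta).
\]

\begin{lemma}\label{L4}
The operators $HJ-JH^0$, $QJ-JQ^0$, $H^0J'-J'H$, $1-J'J$ and $1-JJ'$ are connected.
Over $\F$ the map $J$ is Fredholm, with
\[
\ind J=0\quad(n\le m),\qquad \ind J=1\quad(n=m+1).
\]
\end{lemma}

\begin{proof}
For sufficiently distant parts,
\[
HJ(\alpha\beta)=HU(\alpha)\cdot U(\beta)+U(\alpha)\cdot HU(\beta)=JH^0(\alpha\beta).
\]
The other four operators vanish on such products for the same reason. Thus $J$ is
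Fredholm, and the standard trace formula gives
\begin{equation}\label{trace}
\ind J=\tr(1-J'J)-\tr(1-JJ').
\end{equation}
The right side lies in $\Lambda$ and is an integer, so it equals its constant term
in $K$. For a connected operator $C$ the constant term of $\tr C$ is the sum of
the elements $\langle\alpha|C|\alpha\rangle$ over all shapes $\alpha$.

Now define $J_L$ and $J'_L$ on the torus $(\Z/L\Z)^d$ by the same cluster rule, with
$L$ large. Any $n$ particles leave a gap of width at least $L/n$ in each
coordinate. Cutting the torus in these gaps unwraps the configuration, together
with everything that $J$ and $J'$ can reach from it. So the diagonal elements of
$1-J_L'J_L$ and $1-J_LJ_L'$ are those of the infinite lattice, and each
contributing shape occurs $L^d$ times. The matrices on the torus are finite, so
$\tr J'_LJ_L=\tr J_LJ'_L$. With \eqref{trace} this yields
\[
L^d\,\ind J=\dim\B_n^{(L)}-\dim\V_n^{(L)},
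\]
where the superscript refers to the torus. The difference is zero for $n\le m$.
For $n=m+1$ it counts the $L^d$ monomials $\phi_x^{m+1}$.
\end{proof}

\subsection{Recursion in the number of particles}

We can now state the main result.

\begin{theorem}\label{T1}
Let $m$ be finite, and let $H$ and $Q$ be local operators on $\Z^d$ which commute
in the sectors $n\le m+1$. If $H$ satisfies {\rm(D)}, then
\[
q(z)=c_0+c_1\,\epsilon(z)
\]
for some constants $c_0,c_1$.
\end{theorem}

\begin{proof}
Suppose not, so that Lemmas~\ref{L1} and \ref{L2} apply. We show that for
$2\le n\le m$ an equivalence of order $n-1$ extends to order $n$.

Lemmas~\ref{L3} and \ref{L4} give a bijective intertwiner $U=J-X$ over $\F$. Its
inverse is $J'-X'$, where $X'=-U^{-1}(1-UJ')$ is again a finite matrix. The matrices
\[
HX-XE=HJ-JE,\qquad EX'-X'H=EJ'-J'H
\]
have entries in $\Lambda$. Suppose that $X$ has a pole along an irreducible
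$p\in\Lambda$, and let $e\ge1$ be the largest order of this pole among its entries.
Reducing $p^eX$ modulo $p$ gives a non-zero finite matrix $Y$ over $\kappa$ with
$HY=YE$. Its rows span a finite-dimensional $E$-invariant subspace of
$M^\vee_\kappa$, contrary to Lemma~\ref{L1}. In the same way a pole of $X'$ gives
$EY=YH$, and the columns of $Y$ span such a subspace of $M_\kappa$.

Since $\Lambda$ has unique factorization, $X$ and $X'$ have entries in $\Lambda$.
They are therefore connected operators. Hence $J-X$ and $J'-X'$ have finite range
and agree with $J$ and $J'$ on products of distant parts. This is the required
extension.

By induction there is an equivalence of order $m$. For $n=m+1$ we then have
$\ind J=1$ by Lemma~\ref{L4} and $\ind J\le0$ by Lemma~\ref{L3}, a contradiction.
\end{proof}

Both assumptions are needed. Decoupled Heisenberg chains violate (D) and have
higher charges. So do free bosons, for which $m=\infty$. In the latter case the
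index is always zero and the recursion never stops. It then proves that a Bose
gas satisfying (D) and having a charge with $q\ne c_0+c_1\epsilon$ is equivalent to
the free one to every order.

If a translation-invariant local charge does not conserve $N$, its
number-conserving part still commutes with $H$. Theorem~\ref{T1} therefore
describes the matrix elements of any such charge between one-particle states.

\section{Consequences and extensions}

\subsection{The complete list of number-conserving charges}

Theorem~\ref{T1} says nothing about charges which vanish on one-particle states,
and these can exist. For example, take $m=2$, let the states $0$ and $1$ be
exchanged between neighbours, and keep the state $2$ frozen. The number of frozen
sites is conserved. Such charges are absent if a particle can always escape from
the others, in the following sense.
\begin{itemize}
\item[(E)] There is a finite set $\mathcal A$ of non-zero vectors, not all parallel,
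such that each off-diagonal element of $H$ only transfers particles from one site
$x$ to one site $x+a$, with $a\in\mathcal A$. For every $a\in\mathcal A$, the transfer
of a single particle to an empty site $x+a$ always has non-zero amplitude.
\end{itemize}
The diagonal part of $H$ is arbitrary, and the amplitudes may depend on nearby
spins. This includes XXZ exchange of any spin and finite range, and the generators of
exclusion processes and of Kawasaki dynamics with positive rates. The proof below
uses an extremal argument of the kind familiar from \cite{Shiraishi,ST}.

\begin{theorem}\label{T2}
Let $H$ be a local operator satisfying {\rm(E)}, let $m$ be finite and let
$m+1\le n_*\le\infty$. A local operator $Q$ which commutes with $H$ in the sectors
$n\le n_*$ is equal there to $c_0N+c_1H$.
\end{theorem}

\begin{proof}
Condition (E) implies (D). By Theorem~\ref{T1} we may subtract $c_0N+c_1H$ and
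assume that $Q$ vanishes on $\V_1$. Let $n\ge2$ be the first sector where $Q\ne0$.
By additivity $Q$ is connected there. Its image is an $H$-invariant space, all of
whose vectors are made of configurations of uniformly bounded diameter. Let
$\psi\ne0$ be such a vector.

Choose a real linear function $w$, injective on $\Z^d$, whose maximum over
$\mathcal A$ is positive and attained at $a$. Let $x$ be the site with the largest
$w$ occupied in any configuration of $\psi$, and let $\alpha$ be a configuration of
$\psi$ which occupies it. Consider the coefficient of
$\alpha_j=\alpha\,\phi_{x+ja}/\phi_x$ in $H^j\psi$.

One application of $H$ advances the foremost occupied site by at most $w(a)$.
Equality requires a transfer from that site along $a$. Every contribution to
$\alpha_j$ therefore comes from the transfers $x\to x+a\to\dots\to x+ja$. As
$\alpha_j$ has only one particle beyond $x$, each transfer moves a single particle
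and the initial configuration is $\alpha$. So the coefficient is non-zero. The
diameter of $\alpha_j$ is unbounded as $j\to\infty$, a contradiction.
\end{proof}

\subsection{Lattices with a basis}

Let each unit cell contain $r$ spins. The dispersions of $H$ and $Q$ are then
commuting $r\times r$ matrices $\mathsf h(z)$ and $\mathsf q(z)$ of Laurent
polynomials. Replace (D) by the following condition.
\begin{itemize}
\item[(D$'$)] The polynomial $\det(\lambda-\mathsf h(z))$ is irreducible over $\C(z)$,
and its root $\epsilon(k)$, where $z=e^k$, has a Hessian of rank at least two at a
generic point.
\end{itemize}
It holds, for example, for nearest-neighbour hopping on the honeycomb lattice,
with any interaction between the particles.

\begin{theorem}\label{T3}
Under {\rm(D$'$)}, and with the other assumptions of Theorem~\ref{T1},
$\mathsf q=c_0+c_1\mathsf h$.
\end{theorem}

\begin{proof}
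Sect.~3 applies without change, except that $\ind J=r$ for $n=m+1$. We must
establish Lemmas~\ref{L1} and \ref{L2} for $\B_n\subset\V_1^{\otimes n}$. The bilinear
form of Sect.~2.2, contracted over the cell indices, now identifies
$M_\kappa^\vee$ with the free system built from the transposed matrices. That
system has the same eigenvalues.

Suppose Lemma~\ref{L1} fails. Then $\det P(\sum_i\mathsf h(z_i))$ vanishes identically
for some $P\ne0$ over $\kappa$, where $\mathsf h(z_i)$ acts in the $i$-th factor.
Hence a sum of branches $\sum_i\epsilon_i(k_i)$ is constant at fixed total momentum,
for all total momenta in an open piece of some hypersurface. On the corresponding
hypersurface in $(k_1,\dots,k_n)$ we have $\nabla\epsilon_1(k_1)=\nabla\epsilon_2(k_2)$.
At a generic point of it each $k_i$ is generic. Fixing $k_2,\dots,k_n$, we see that
$\nabla\epsilon_1$ is constant on a hypersurface through $k_1$. Its Hessian thus has
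rank at most one. This contradicts (D$'$), since all branches are continuations of
one another.

For Lemma~\ref{L2}, irreducibility implies that $\C(z)[\mathsf h]$ is a field which
contains $\mathsf q$, and that $\C(z)^r$ is one-dimensional over it. Tensor products
of domains over $\C$ are domains. So $\V_1^{\otimes n}$ is torsion-free over the
domain $\C[z^{\pm1},\mathsf h,\mathsf q]^{\otimes n}$, and torsion in $M_\F$ again means
that $E$ and $F$ are algebraically dependent over $\F$. This gives \eqref{jac} for one
joint branch $(\epsilon,q)$ of the two matrices. The rest of the proof of
Lemma~\ref{L2} shows that $q-c_1\epsilon$ is constant, and by irreducibility so is
$\mathsf q-c_1\mathsf h$.
\end{proof}

\section{Layer-to-layer transfer matrices of 3D ice models}

\subsection{Definition of the transfer matrix}

Place spins $0,1,\dots,m$ on the edges of the cubic lattice, with $m$ finite. Give
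each vertex the weight $R_{i\,j\,k}^{i'j'k'}$, where $i,i'$ belong to the vertical
edges and the other spins to the horizontal ones. We assume that the weight is
positive when
\begin{equation}\label{ice}
i+j+k=i'+j'+k'
\end{equation}
and zero otherwise, and we normalize $R_{000}^{000}=1$. For $m=1$ this is the
twenty-vertex model, the direct 3D analogue of Lieb's ice model \cite{Lieb}. The
transfer matrix of a periodic $L\times L$ layer in a horizontal field $s$ is
\[
T(s)=\sum_{\{j,k\}}\ \prod_{\rm vertices}s^{\,j+k}\,R_{i\,j\,k}^{i'j'k'} .
\]

Expand $T=\sum_ps^pT_p$. The coefficient $T_p$ describes particles which make $p$
unit steps in total, in the two positive horizontal directions. For $p<L$ no line
winds around the torus. So the $T_p$ define finite-range operators on the spaces
$\V_n$ for $d=2$, and the formal series $T$ is multiplicative at each order. The
term $T_0$ is diagonal, with entries $\prod_xf(n_x)$, where $f(i)=R_{i00}^{i00}$.

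On one-particle states $T$ acts as multiplication by $t(sz)$, where
\begin{equation}\label{t}
t(z)=f(1)+\rho^{\mathsf T}(1-ZW)^{-1}Z\sigma,\qquad Z=\operatorname{diag}(z^{(1)},z^{(2)}).
\end{equation}
The vectors $\sigma$ and $\rho$ contain the weights for a single particle to turn out
of and back into the vertical direction. The $2\times2$ matrix $W$ contains its
weights for horizontal passage.

\subsection{Commutativity}

For the six-vertex model the analogue of \eqref{t} varies with the spectral
parameter within a commuting family. In three dimensions it cannot.

\begin{theorem}\label{T4}
Let $R$ and $R'$ be two sets of weights as above, and suppose that
$[T(s),T'(s)]=0$ for all $s$ and $L$. Then $t'(z)=c\,t(z)$ for a constant $c$. If
$m=1$, then $T'=c^NT$ on every $\V_n$, to all orders in $s$.
\end{theorem}

\begin{proof}
The two formal series commute on every $\V_n$. First assume that $f(i)=f(1)^i$ and
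$f'(i)=f'(1)^i$ for all $i\le m$, which is automatic for $m=1$. Put
\[
\mathsf H=\log\big(f(1)^{-N}T\big)=\sum_{p\ge1}s^pH_p,\qquad
\mathsf Q=\log\big(f'(1)^{-N}T'\big)=\sum_{p\ge1}s^pQ_p .
\]
The logarithm of a multiplicative series is additive. So $H_p$ and $Q_p$ are local
operators, and their dispersions are homogeneous of degree $p$. The operator $H_1$
moves one particle by one step, with positive amplitude, and satisfies (E).

Since $[H_1,Q_1]=0$, Theorem~\ref{T2} and homogeneity give $Q_1=bH_1$, with $b>0$. If
$\mathsf Q-b\mathsf H$ were non-zero, its first non-zero coefficient, of some order
$p\ge2$, would commute with $H_1$. It would then be a combination of $N$ and $H_1$
with a homogeneous dispersion of degree $p$, and so would vanish. Hence
$\mathsf Q=b\mathsf H$, and
\[
t'(z)/f'(1)=\big(t(z)/f(1)\big)^b .
\]
At $z^{(2)}=0$ both $t$ and $t'$ are non-constant fractional linear functions of
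$z^{(1)}$. Comparing the residues of their logarithmic derivatives gives $b=1$. This
proves both statements in the present case.

In general let $n\le m$ be the least integer with $f(n)\ne f(1)^n$ or
$f'(n)\ne f'(1)^n$. By symmetry we may assume the former. We use only the sectors up
to $n$. On $\V_n$ the operator $T_0$ equals $f(n)$ on the states $\phi_x^n$ and
$f(1)^n$ on all other configurations. Let $\Pi_0$ be the projector onto the states
$\phi_x^n$. Following standard perturbation theory \cite{Kato}, define the formal series
\[
\Pi=\operatorname*{Res}_{\zeta=f(n)}(\zeta-T)^{-1}=\Pi_0+O(s),\qquad
G=1+(\Pi-\Pi_0)(2\Pi_0-1).
\]
The projector $\Pi$ commutes with $T$ and $T'$, and $\Pi G=G\Pi_0$. Every term in the
expansion of $\Pi$ contains a factor $\Pi_0$, so the coefficients of $G-1$ are
connected.

It follows that $G^{-1}TG$ and $G^{-1}T'G$ preserve $\ker\Pi_0$, and that they differ
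from $T$ and $T'$ by connected terms. Together with the lower sectors, their
restrictions form commuting multiplicative series for the spin system with $m$
replaced by $n-1$. The zeroth coefficients are now $f(1)^N$ and $f'(1)^N$. The first
coefficients are the compressions of $T_1$ and $T'_1$ to $\ker\Pi_0$, which satisfy
(E). The preceding argument applies with $n_*=n$ and gives $t'=c\,t$.
\end{proof}

\subsection{Tetrahedron equation}

Commuting layer-to-layer transfer matrices are usually obtained from
Zamolodchikov's equation \cite{Zam}
\begin{equation}\label{TE}
R_{123}\,R_{145}\,R_{246}\,R_{356}=R_{356}\,R_{246}\,R_{145}\,R_{123}.
\end{equation}
Let the four factors be possibly different finite matrices obeying \eqref{ice}.
Assume that $R_{356}$ is invertible, and so is the block of $R_{123}$ with the third
space empty. Then the hypothesis of Theorem~\ref{T4} holds for the models with
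weights $R_{145}$ and $R_{246}$, space $4$ being vertical. To see this we use the
argument of \cite{BS}, with fields inserted by means of the conservation law as in
\cite{MBS}.

Take $L$ copies of the spaces $1,2,4$ and multiply the first three factors of
\eqref{TE} along the lines $3,5,6$. Trace over these lines with the weight
$\omega^{N_3+N_5+N_6}$, which commutes with $R_{356}$. The result is a Yang--Baxter
equation $S_{12}S_{14}S_{24}=S_{24}S_{14}S_{12}$ for three number-conserving matrices.
The matrix $S_{12}$ is invertible at $\omega=0$, hence for generic $\omega$.

Now take $L$ copies of the composite space $4$ and trace over $1$ and $2$ with the
weight $\omega^{N_1+N_2}$. This gives two commuting transfer matrices, for generic and
hence for all $\omega$. At $\omega=s^L$ they are $T(s)$ and $T'(s)$, up to a common
diagonal similarity transformation. Thus, if $R_{145}$ and $R_{246}$ have positive
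weights, their one-particle eigenvalues are proportional.

The non-negative solution of \eqref{TE} in \cite{MBS} lies outside this class. It
has infinitely many states, and two other conservation laws in place of \eqref{ice}.

\section{Conclusion}

We have shown that a magnon which moves in two independent directions carries no
local charge other than its energy and its number. This holds for every spin and
every finite-range interaction that conserves the magnetization
(Theorem~\ref{T1}), and also on lattices with a basis under condition (D$'$)
(Theorem~\ref{T3}). When particles can always escape from one another, there are no
other number-conserving local charges at all (Theorem~\ref{T2}). For 3D ice models
with positive weights the same obstruction removes the spectral parameter from the
one-particle eigenvalue (Theorem~\ref{T4}).

The proofs do not cover Hamiltonians without a conserved magnetization, charges
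with exponentially decaying tails, or reducible band structures such as those with a
flat band. In the last case it remains open whether immobile particles can supply
the states which a mobile one needs in order to be free.

\end{document}
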